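# A direct proof of the strong spectral gap for geometrically finite hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelmer, Khalil and Sarkar proved that $L^2(\Gamma\backslash G)$ has a strong spectral gap when $\Gamma<G=\mathrm{SO}(d+1,1)^\circ$ is Zariski dense and geometrically finite, with critical exponent greater than $d/2$. They deduce this from exponential mixing of the frame flow. We give a short direct proof that uses no mixing theorem, no symbolic coding and no asymptotic expansion of matrix coefficients. The proof also shows that geometric finiteness can be replaced by a spectral gap for the scalar Laplacian.

## 1. Introduction

Let $G=\mathrm{SO}(d+1,1)^\circ$, $d\ge1$, act on $\mathbb H=\mathbb H^{d+1}$. Let $\Gamma<G$ be discrete with critical exponent $\delta$, and put $X=\Gamma\backslash\mathbb H$. The non-tempered irreducible unitary representations of $G$ are the complementary series and their ends. They are denoted $\mathcal U(\sigma,s)$, where $\sigma$ is an irreducible representation of $\mathrm{SO}(d)$ and $s$ lies in a subinterval of $(d/2,d]$ that depends on $\sigma$.

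Following [MO, KKS], $L^2(\Gamma\backslash G)$ has a *strong spectral gap* if:

1. it contains no $\mathcal U(\sigma,\delta)$ with $\sigma$ nontrivial;
2. for some $\eta>0$, it weakly contains no $\mathcal U(\sigma,s)$ with $\delta-\eta<s<\delta$.

Both conditions follow from the next statement.

**Theorem A** (Kelmer–Khalil–Sarkar [KKS]). *Let $\Gamma$ be Zariski dense and geometrically finite, with $\delta>d/2$. There is $\eta>0$ such that, if $\mathcal U(\sigma,s)$ is weakly contained in $L^2(\Gamma\backslash G)$ and $s>\delta-\eta$, then $\sigma$ is trivial and $s=\delta$.*

Geometric finiteness has its standard meaning [Bo]. In particular $\Gamma$ is finitely generated, as is also used in [KKS] through Selberg's lemma.

### Previous results

The case of trivial $\sigma$ is due to Lax–Phillips [LP], Patterson and Sullivan [Su]. Since $s\le d-1$ for nontrivial $\sigma$, this gives the theorem when $\delta>d-1$. Mohammadi and Oh [MO] conjectured the general case. The difficulty is to find one $\eta$ for infinitely many $\sigma$.

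The only previous proof I know of is that of [KKS]. Its main input is exponential mixing of the frame flow, due to Sarkar–Winter [SW] and Li–Pan–Sarkar [LPS]. In the presence of cusps, that theorem rests on the countable coding of Li–Pan [LiP], on Dolgopyat operators, and on large deviations for cusp excursions. The deduction in [KKS] then uses the matrix coefficient expansions of Edwards–Oh [EO], explicit Harish-Chandra $C$-functions, minimal $K$-types and Stieltjes inversion. Sarkar [Sa] has since made the mixing theorem uniform over congruence covers.

### What is new

We prove Theorem A without any of those ingredients. The proof gives a further statement.

**Theorem B.** *Let $\Gamma<G$ be discrete, torsion-free and Zariski dense, with $\delta>d/2$. Suppose that $\delta(d-\delta)$ is not in the essential spectrum of the nonnegative Laplacian on $L^2(X)$. Then the conclusion of Theorem A holds.*

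Sections 2–4 prove Theorem B. For geometrically finite groups its hypothesis is a theorem of Lax and Phillips, which we reprove in Section 5. We do not compute $\eta$.

### The idea

A copy of $\mathcal U(\sigma,s)$ in $L^2(\Gamma\backslash G)$ gives a $\Gamma$-invariant vector-valued distribution $\omega$ on the sphere at infinity. Blur both $\omega$ and the Patterson–Sullivan measure $\mu$ with Gaussians. When $s$ is close to $\delta$, a Cauchy–Schwarz inequality for the blurred objects is almost an equality. Hence, at any prescribed scale $h$, the distribution $\omega$ looks locally like a constant vector times $\mu$.

However, the rotational part of the derivative of an element of $\Gamma$ varies by about $h$ across a ball of radius $h$. The representation $\sigma$ magnifies this by its frequency $m$. Taking $h\asymp1/m$ gives a contradiction, with constants independent of $\sigma$.

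Several ideas are borrowed. Seeking an $L^2$ gain from non-integrability at the scale $1/m$ is Dolgopyat's idea [D1, D2]; see also [DJ]. Our two uses of Zariski density in Step 3 correspond to the non-integrability and non-concentration conditions of [SW]. The weight in Lemma 3 is a Foster–Lyapunov, or Margulis, function. For the description of the spectrum by invariant distributions, see [BO].

### Classical facts used

Use the upper half-space $\mathbb H=\{(x,t):x\in\mathbb R^d,\ t>0\}$ with base point $o=(0,1)$, so that
$$2\cosh \operatorname{dist}(o,(x,t))=(1+|x|^2+t^2)/t. \tag{1}$$

**(F1)** [Su, §2] If $\Gamma$ is torsion-free and $\delta>d/2$, the bottom of the spectrum of $X$ is $\delta(d-\delta)$. Every positive eigenfunction with this eigenvalue is the Poisson integral of a $\Gamma$-invariant conformal density of dimension $\delta$.

**(F2)** [Se] Let $\kappa\ge0$ be a nonzero integrable radial kernel on $\mathbb H$. The operator $S_\kappa W(y)=\int_{\mathbb H}\kappa(\operatorname{dist}(y,y'))W(y')\,dy'$ on $L^2(X)$ is a function of the Laplacian. Its value at $\zeta(d-\zeta)$ is
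$$\hat\kappa(\zeta)=\int_{\mathbb H}\kappa(\operatorname{dist}(o,(x,t)))\,t^{\zeta}\,\frac{dx\,dt}{t^{d+1}}=\hat\kappa(d-\zeta).$$
Thus $|\hat\kappa(\zeta)|\le\hat\kappa(\operatorname{Re}\zeta)$. By strict convexity and symmetry, $\hat\kappa$ is strictly increasing on $[d/2,d]$.

**(F3)** [DM] Every smooth vector of a unitary representation $\pi$ of $G$ is a finite sum $\sum\pi(\varphi_i)v_i$ with $\varphi_i\in C_c(G)$.

**(F4)** [BHV, Appendix F.1] If an irreducible $\pi$ is weakly contained in $\rho$, each coefficient $\langle\pi(\cdot)v,v\rangle$ is a locally uniform limit of coefficients $\langle\rho(\cdot)H_n,H_n\rangle$ with $\|H_n\|=\|v\|$.

Section 5 also uses the cusp decomposition of a geometrically finite manifold.

## 2. Boundary distributions and Gaussian averages

In Sections 2–4, $\Gamma$ is as in Theorem B. Positive constants $c,C$ depend only on $\Gamma$ unless stated otherwise.

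Let $K$ be the stabilizer of $o$, and let $\rho$ be the right regular representation on $L^2(\Gamma\backslash G)$. Functions on $X$ are viewed as $K$-invariant functions on $\Gamma\backslash G$.

The group $G$ acts on $S^d=\mathbb R^d\cup\{\infty\}$ by Möbius maps. Write their derivatives as $g'(x)=|g'(x)|\,O_g(x)$ with $O_g(x)\in\mathrm{SO}(d)$. Let $n_x$ be translation by $x$ and $a_r$ dilation by $r$, so that $n_xa_ro=(x,r)$.

We use Zariski density only in the following form:

**(Z)** *No nonempty $\Gamma$-invariant subset of $S^d$ lies in a proper subsphere.*

Indeed, the corresponding null lines span a $\Gamma$-invariant subspace of $\mathbb R^{d+1,1}$. This subspace is then $G$-invariant, so it is the whole space.

### The representations

Let $\sigma$ act unitarily on $E$. Let $I(\sigma,s)$ be the space of smooth sections of the homogeneous bundle over $S^d$ whose sections, over $\mathbb R^d$, are $E$-valued functions transforming by
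$$(g\psi)(gx)=|g'(x)|^{-s}\,\sigma(O_g(x))\,\psi(x). \tag{2}$$
This is the smooth principal series with normalized parameter $s-d/2$. It contains the Schwartz space $\mathcal S(\mathbb R^d,E)$.

By definition, $\mathcal U(\sigma,s)$ is the Hausdorff completion of $I(\sigma,s)$ for the Knapp–Stein inner product [KS]. We use only that it is irreducible and receives a nonzero continuous $G$-map
$$q:I(\sigma,s)\to\mathcal U(\sigma,s),$$
and that $\mathcal U(1,s)$ has a $K$-fixed vector with Laplace eigenvalue $s(d-s)$.

### Gaussian averages

Let $p_v(x)=(2\pi v)^{-d/2}e^{-|x|^2/2v}$ and $p=p_1$. For a function $H$ on $\Gamma\backslash G$ and $0<r<1$, put
$$P_rH(g)=r^{\delta-d}\int_{\mathbb R^d}H(gn_xa_r)\,p_{1-r^2}(x)\,dx,$$
and let $P_1=\mathrm{Id}$. These operators preserve positivity. Since $n_xa_rn_{x'}a_{r'}=n_{x+rx'}a_{rr'}$ and variances add,
$$P_rP_{r'}=P_{rr'}.$$
Being given by a finite measure on $G$, $P_r$ also acts in every unitary representation.

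By (2), for $u\in E$ we have $n_xa_r(pu)=r^{d-s}p_{r^2}(\cdot-x)u$. Hence, for Schwartz $\psi$,
$$\psi*p_{r^2}=r^{s-d}\int n_xa_r\big(p\,\psi(x)\big)\,dx. \tag{3}$$
Taking $\psi=p_{1-r^2}u$ gives
$$P_r\,q(pu)=r^{\delta-s}q(pu). \tag{4}$$

Moreover, $q(pu)\ne0$ for some $u$. Otherwise (3), with $r\to0$, shows that $q$ kills $C_c^\infty(\mathbb R^d,E)$. The $G$-translates of this space span $I(\sigma,s)$ by a partition of unity, so $q$ would be zero.

Now let $\omega$ be a $\Gamma$-invariant continuous linear functional on $I(\sigma,s)$, and put $\omega_g(\psi)=\omega(g\psi)$. Define $F:\Gamma\backslash G\to E$ by $\langle u,F(g)\rangle=\omega_g(pu)$. Then (3) gives
$$\omega_g(\psi*p_{r^2})=r^{s-d}\int\langle\psi(x),F(gn_xa_r)\rangle\,dx,\qquad P_rF=r^{\delta-s}F. \tag{5}$$

### The Patterson–Sullivan measure

By hypothesis and (F1), the bottom of the spectrum is an isolated eigenvalue of finite multiplicity. It therefore has a positive eigenfunction $\phi_0\in L^2(X)$. Fix $d/2<\alpha_0<\alpha<\delta$ so that there is no other spectrum below $\alpha_0(d-\alpha_0)$.

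In our notation, the conformal density of (F1) is a positive $\Gamma$-invariant functional $\mu$ on $I(1,\delta)$ with
$$\phi_0(g)=\mu_g\big((1+|x|^2)^{-\delta}\big).$$
As $\phi_0$ is a Poisson integral, $\log\phi_0$ is $\delta$-Lipschitz.

Each $\mu_g$ restricts to a measure on $\mathbb R^d$. By (Z), this measure is not supported in an affine hyperplane. The continuous function $f_0(g)=\mu_g(p)$ satisfies the analogue of (5), and
$$0<f_0\le C\phi_0,\qquad P_rf_0=f_0 .$$

## 3. Control at infinity

Call a nonnegative $W\in L^2(X)$ *tame* if
$$W(y)\le e^{2d\operatorname{dist}(y,y')}W(y')\quad\text{for all }y,y'.$$
On a compact set $Q$, a tame function is at most $C_Q\|W\|_2$.

For $0<r\le\frac12$, let $S_r$ be the operator of (F2) with kernel
$$\kappa_r(\ell)=C_0\,r^\delta(1+re^{\ell})^{-2d},$$
where $C_0$ is a large constant. Since $\log\kappa_r$ is $2d$-Lipschitz, $S_r$ maps nonnegative $L^2$ functions to tame functions.

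**Lemma 1.**

*(a) If $W$ is tame, then $P_rW\le S_rW$.*

*(b) There is a compact $Q_r\subset X$ with $\|S_r1_{X\setminus Q_r}\|=\|1_{X\setminus Q_r}S_r\|\le Cr^{\delta-\alpha}$.*

*(c) If $\varphi\in C_c(G)$ and $H\in L^2(\Gamma\backslash G)$, then $|\rho(\varphi)H|\le W$ for a tame $W$ with $\|W\|_2\le C_\varphi\|H\|_2$.*

*Proof.* (a) Restrict the integral defining $S_rW(go)$ to the points $g(x,t)$ with $r\le t\le2r$. By (1) and tameness,
$$S_rW(go)\ge c\,C_0\,r^{\delta-d}\int W(gn_xa_r)(3+|x|^2)^{-2d}\,dx .$$
For large $C_0$, this dominates $P_rW(g)$.

(b) By (F2), $S_r$ is the sum of a finite-rank operator and an operator of norm at most $\hat\kappa_r(\alpha_0)$. The finite-rank part, composed with $1_{X\setminus Q}$, tends to zero in norm as $Q$ exhausts $X$. Since $\kappa_r(\ell)\le C_0r^{\delta-\alpha}e^{-\alpha\ell}$, formula (1) gives
$$\hat\kappa_r(\alpha_0)\le Cr^{\delta-\alpha}\int_0^\infty t^{\alpha+\alpha_0-d-1}(1+t^2)^{d/2-\alpha}\,dt .$$
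The integral converges because $d/2<\alpha_0<\alpha$. The two norms in (b) agree by self-adjointness.

(c) Take $W$ to be a suitable multiple of $S_{1/2}H_K$, where $H_K(go)=\int_K|H(gk)|\,dk$. ∎

**Lemma 2.** *If $s>\alpha$ and $\pi=\mathcal U(\sigma,s)$ is weakly contained in $\rho$, then it is contained in $\rho$.*

*Proof.* Suppose it is not contained. Fix a vector $v$ of $\pi$ and take $H_n$ as in (F4). Then $\|\rho(b)H_n\|\to\|\pi(b)v\|$ for every $b\in L^1(G)$.

If $H$ is a weak limit point of $(H_n)$, it follows that $\pi(b)v\mapsto\rho(b)H$ extends to a bounded intertwiner. By Schur's lemma and our supposition, this intertwiner is zero, so $H=0$. Thus $H_n\to0$ weakly.

Fix $\varphi\in C_c(G)$ and $r\le\frac12$. By Lemma 1,
$$|P_r\rho(\varphi)H_n|\le S_rW_n,\qquad \|W_n\|_2\le C_\varphi\|v\|.$$
Over $Q_r$, these functions are uniformly bounded. They tend to zero pointwise, because $H\mapsto P_r\rho(\varphi)H(g)$ is a bounded linear functional. Using Lemma 1(b) outside $Q_r$, we obtain
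$$\|P_r\pi(\varphi)v\|=\lim_n\|P_r\rho(\varphi)H_n\|\le C_\varphi\|v\|\,r^{\delta-\alpha}.$$
By (F3), $\|P_rv\|=O(r^{\delta-\alpha})$ as $r\to0$ for every smooth vector $v$. This contradicts (4), since $s>\alpha$. ∎

The next lemma treats all ends of $X$ at once.

**Lemma 3.** *After multiplying $\mu$ and $\phi_0$ by a constant, there are $r_*>0$ and a compact $\Omega\subset\Gamma\backslash G$ with the following property. For every tame $W$ with $\|W\|_2\le1$, there is a tame $V\ge W$ with $\|V\|_2\le4$ such that $V\ge42f_0$ outside $\Omega$, and*
$$P_rV\le CV+f_0\quad(0<r\le1),\qquad P_rV\le\tfrac12V+f_0\quad(0<r\le r_*).$$

*Proof.* Put
$$W_0=\sum_{n\ge1}\phi_0\min\big(1,e^{\operatorname{dist}_X(\cdot,\Gamma o)-T_n}\big),$$
with $T_n$ so large that the $n$th term has norm at most $2^{-n}$. Then $W_0$ is tame, since $\delta+1\le2d$. Also $W_0/\phi_0\to\infty$ at infinity in $X$.

By Lemma 1(b), fix $S=S_{r_0}$ and a compact $Q$ with $\|S1_{X\setminus Q}\|\le\frac18$. Set
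$$V=\sum_{n\ge0}(4S1_{X\setminus Q})^n(W+W_0).$$
This function is tame, has norm at most $4$, and satisfies $S(1_{X\setminus Q}V)\le V/4$.

On $Q$ we have $V\le C\phi_0$, and $S\phi_0$ is a multiple of $\phi_0$. Hence
$$P_{r_0}V\le SV\le\tfrac14V+C\phi_0\le\tfrac12V+Af_0$$
for a constant $A$ independent of $W$. For the last inequality, note that $C\phi_0\le W_0/4$ outside a compact set, and $f_0$ is bounded below over that set.

For $r_0\le r\le1$, tameness and (1) give $V(gn_xa_r)\le C(1+|x|^2)^{2d}V(g)$, so $P_rV\le CV$. Iterating, and using $P_rf_0=f_0$, we get
$$P_rV\le C(2^{-n}V+2Af_0)\qquad(r_0^{n+1}<r\le r_0^n).$$
Rescale $\mu$ by $2CA$, keeping $W_0$ fixed. Finally, choose $\Omega$ so that $W_0\ge42f_0$ outside it. ∎

## 4. Proof of Theorem B

Suppose $\mathcal U(\sigma,s)$ is weakly contained in $\rho$, with $s>\alpha$. By Lemma 2 it is contained in $\rho$. If $\sigma$ is trivial, then $s(d-s)$ is an eigenvalue on $X$, so $s=\delta$. From now on $\sigma$ is nontrivial.

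Regard $q$ as a map into the smooth vectors of $\rho$. Evaluation at the identity coset gives a $\Gamma$-invariant continuous functional $\omega$, with $\omega_g(\psi)=q(\psi)(g)$. The associated function $F$ is nonzero, and its coordinates are smooth vectors of $\rho$.

By (F3) and Lemma 1(c), $|F|$ is bounded by some multiple of a function $V$ as in Lemma 3. Thus $r^{\delta-s}|F|\le P_r|F|$ stays bounded at each point as $r\to0$, which forces $s\le\delta$.

Let $0<\theta\le\min(r_*,\frac1{42})$ and assume
$$\delta-\theta^2\le s\le\delta .$$
We shall reach a contradiction when $\theta$ is small enough in terms of $\Gamma$ alone. This proves the theorem with $\eta=\min(\delta-\alpha,\theta^2)$.

Put $\lambda=\theta^{\delta-s}$ and $f=f_0+\theta V$. Then $P_\theta F=\lambda F$ and $1-\theta\le\lambda^2\le1$. On any fixed compact set, $f$ is bounded above and below independently of $V$ and $\theta$. Lemma 3 gives
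$$P_rf\le Cf\ \ (r\le1),\qquad f_0\le P_\theta f\le(1+\theta)f,\qquad P_\theta f\le(1-10\theta)f\ \text{ outside }\Omega. \tag{6}$$
For the last bound, outside $\Omega$ we have $f\le\frac2{42}V$ and $f-P_\theta f\ge\theta(\frac12V-f_0)\ge\frac{20}{42}\theta V$.

Define
$$\mathcal E=\frac{|F|^2}{f},\qquad w=\frac{F}{P_\theta f},\qquad D=P_\theta\mathcal E-\frac{|P_\theta F|^2}{P_\theta f}.$$
The function $D$ is the defect in the Cauchy–Schwarz inequality. Expanding the square shows that, for each fixed $z\in\Gamma\backslash G$,
$$D(z)=P_\theta\!\left(\frac{|F-\lambda f\,w(z)|^2}{f}\right)(z)\ \ge0. \tag{7}$$
Our errors will be measured by
$$\mathcal R=D+\theta\mathcal E+\int_0^\theta P_r\mathcal E\,dr .$$

Let $h\in(0,\frac12]$, to be chosen in Step 3. **The constants below do not depend on $\sigma,s,V,\theta$ or $h$.**

### Step 1. A chart in which the error is small

By (6), $\sup(P_h\mathcal E/f)$ is finite, because $\mathcal E$ is bounded by a multiple of $f$. It is also positive. Rescale $\omega$ so that this supremum equals $1$, and choose $g$ with
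$$P_h\mathcal E(g)\ge(1-\theta)f(g).$$
Write $z(x)=\Gamma gn_xa_h$. We claim that $\Gamma g\in\Omega$ and that, for some $R_0$ depending only on $\Gamma$,
$$P_h\mathcal R(g)\le C\theta,\qquad h^{\delta-d}\int_{|x|\le R_0}(1_\Omega\mathcal E)(z(x))\,dx\ge c. \tag{8}$$

By (6) and $\lambda^2\ge1-\theta$,
$$P_\theta\mathcal E=D+\frac{\lambda^2f}{P_\theta f}\,\mathcal E\ \ge\ D+(1-2\theta)\mathcal E+10\theta\,1_{\Omega^c}\mathcal E .$$
Apply $P_h$ and evaluate at $g$. Since $P_hP_\theta\mathcal E=P_\theta P_h\mathcal E\le P_\theta f$, we get
$$P_hD(g)+10\theta\,P_h(1_{\Omega^c}\mathcal E)(g)\ \le\ P_\theta f(g)-(1-3\theta)f(g)\ \le\ 4\theta f(g).$$
The middle expression would be negative if $\Gamma g\notin\Omega$. So $\Gamma g\in\Omega$, and
$$P_hD(g)\le4\theta f(g),\qquad P_h(1_\Omega\mathcal E)(g)\ge\tfrac12f(g). \tag{9}$$
As $P_hP_r\mathcal E\le P_rf\le Cf$, the first bound in (8) follows.

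The second follows from (9) once we control the Gaussian tail. We have $|x|^2p_{1-h^2}\le Cp_{2-h^2}=C\,p*p_{1-h^2}$. Therefore
$$h^{\delta-d}\!\int|x|^2\mathcal E(z(x))\,p_{1-h^2}(x)\,dx\le C\!\int P_h\mathcal E(gn_x)\,p(x)\,dx\le C\!\int f(gn_x)\,p(x)\,dx\le C.$$
The last bound holds because $f\le C\phi_0+V$, which is tame with bounded norm. So the region $|x|>R_0$ contributes at most $C/R_0^2$ to $P_h\mathcal E(g)$. This proves (8).

### Step 2. Where the error is small, $\omega$ is nearly a constant vector times $\mu$

Let $\Omega'\subset\Gamma\backslash G$ be compact and let $B\subset\mathbb R^d$ be a ball. We claim that for $z\in\Omega'$ and $\psi\in C_c^\infty(B,E)$,
$$\Big|\omega_z(\psi)-\int\langle\psi,w(z)\rangle\,d\mu_z\Big|\le C\,\|\psi\|_{C^2}\,\mathcal R(z)^{1/2}. \tag{10}$$
In this step, $C$ may also depend on $\Omega'$ and $B$.

Write $w=w(z)$ and note that $|w|^2\le C\mathcal E(z)$. Let $\nu(\psi)$ be the difference on the left of (10), and put $H_r=r^{s-\delta}F-f_0w$. For $r\le\theta$, the density $p_{1-r^2}$ is bounded below on $B$. So (5), applied to $\omega$ and $\mu$, gives
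$$|\nu(\psi*p_{r^2})|\le C\|\psi\|_\infty\,P_r|H_r|(z).$$
The Euclidean heat equation gives
$$\psi=\psi*p_{\theta^2}-\int_0^\theta r\,(\Delta\psi)*p_{r^2}\,dr .$$
Hence
$$|\nu(\psi)|\le C\|\psi\|_{C^2}\Big(P_\theta|H_\theta|(z)+\int_0^\theta rP_r|H_r|(z)\,dr\Big).$$

For the first term, write $H_\theta=\lambda^{-1}(F-\lambda fw)+\theta Vw$. By (7) and Cauchy–Schwarz,
$$P_\theta|H_\theta|(z)\le CD(z)^{1/2}+C\theta|w|.$$
For the second, use $r^{1+s-\delta}\le1$ and $(P_r|F|)^2\le P_rf\cdot P_r\mathcal E$ to get
$$rP_r|H_r|(z)\le C\,P_r\mathcal E(z)^{1/2}+C|w|.$$
Integrating over $0<r<\theta$ and applying Cauchy–Schwarz once more proves (10).

### Step 3. Changing the chart

For $b,\tau\in\mathbb R^d$, let $b\wedge\tau=b\tau^{T}-\tau b^{T}\in\mathfrak{so}(d)$. Let $m^2$ be the Casimir eigenvalue of $\sigma$, so that
$$\sum_{i<j}|d\sigma(e_i\wedge e_j)u|^2=m^2|u|^2\qquad(u\in E). \tag{11}$$
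In particular $\|d\sigma(Y)\|\le Cm|Y|$. Also $m\ge1$, because the operators $d\sigma(e_i\wedge e_j)$ have eigenvalues in $\sqrt{-1}\,\mathbb Z$ and are not all zero. We take
$$h=h_0/m,$$
where $h_0$ is a small constant fixed at the end.

We first make two choices, each using (Z) and compactness.

*Test functions.* For $z\in\Omega$ there are real functions $\chi_1,\dots,\chi_d\in C_c^\infty(\mathbb R^d)$, supported in a fixed ball and uniformly bounded in $C^2$, such that
$$\int\chi_j\,d\mu_z=0,\qquad\int\chi_j(\tau)\,\tau\,d\mu_z(\tau)=e_j. \tag{12}$$
Indeed, $\mu_z$ is not supported in a hyperplane. So, for some bump function $\beta\ge0$, the Gram matrix of $1,\tau_1,\dots,\tau_d$ in $L^2(\beta\mu_z)$ is invertible. By compactness, one $\beta$ works for all $z\in\Omega$, with bounded inverse matrix. Take $\chi_j$ to be $\beta$ times the appropriate affine function.

*Group elements.* Lift $g$ to a fixed compact set $\widetilde\Omega\subset G$ that projects onto $\Omega$. By (Z), for any $g\in G$ and $x\in\mathbb R^d$ there are $\gamma_1,\dots,\gamma_d\in\Gamma$ with the following property. The maps $\Phi_i=g^{-1}\gamma_ig$ have poles $\xi_i=\Phi_i^{-1}(\infty)$ in $\mathbb R^d$, and the vectors $x-\xi_i$ form a basis.

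This condition is open in $(g,x)$. Cover $\widetilde\Omega\times\{|x|\le R_0\}$ by finitely many compact product sets $\mathcal O\times U$, on each of which one choice of the $\gamma_i$ works. By (8), one of these has $g\in\mathcal O$ and
$$h^{\delta-d}\int_U(1_\Omega\mathcal E)(z(x))\,dx\ge c. \tag{13}$$
The cover depends only on $\Gamma$, so all bounds on the $\Phi_i$ near $U$ are uniform.

*Comparing two charts.* Fix $x\in U$ with $z=z(x)\in\Omega$, and write $w=w(z)$. For $\Phi=\Phi_i$, put $z'=z(\Phi x)$ and
$$\Psi=(n_{\Phi x}a_h)^{-1}\Phi\,n_xa_h,\qquad\text{that is,}\qquad\Psi(\tau)=\frac{\Phi(x+h\tau)-\Phi(x)}h .$$
Since $\Gamma g\Phi=\Gamma g$, we have $z=z'\Psi$. Thus $\omega_z(\psi)=\omega_{z'}(\Psi\psi)$ and $\mu_z(\chi)=\mu_{z'}(\Psi\chi)$, where $\Psi$ acts in $I(\sigma,s)$ and $I(1,\delta)$ respectively.

The map $\Psi$ fixes $0$, has $|\Psi'(0)|\asymp1$, and has its pole $(\xi_i-x)/h$ at distance at least $c/h_0$ from $0$. So $\Psi$ lies in a fixed compact subset of $G$, and $z'$ lies in a fixed compact set $\Omega'$. For small $h_0$, the pole is far from the support of $\chi_j$.

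For a unit vector $u\in E$, consider
$$\psi(\tau)=\chi_j(\tau)\,|\Psi'(\tau)|^{s-\delta}\,\sigma(O_\Psi(\tau))^{-1}u .$$
We have $O_\Psi(\tau)=O_\Phi(x+h\tau)$. On the support of $\chi_j$, the first derivatives of $\sigma(O_\Psi(\tau))$ are therefore $O(mh)=O(h_0)$. The second derivatives are $O(m^2h^2+mh^2)=O(h_0^2)$. Hence $\|\psi\|_{C^2}\le C$.

By (2), $\Psi\psi=(\Psi\chi_j)\,u$. This function has uniformly bounded support and $C^2$ norm, and its $\mu_{z'}$-integral is zero by (12). Apply (10) to $\Psi\psi$ at $z'$ and to $\psi$ at $z$. Taking the supremum over $u$, we get
$$\Big|\int\chi_j(\tau)\,|\Psi'(\tau)|^{s-\delta}\,\sigma(O_\Psi(\tau))\,w\;d\mu_z(\tau)\Big|\le C\big(\mathcal R(z)^{1/2}+\mathcal R(z')^{1/2}\big). \tag{14}$$

*Taylor expansion.* The map $\Phi$ is an inversion centered at $\xi_i$ followed by a similarity. So
$$O_\Psi(0)^{-1}O_\Psi(\tau)=J_yJ_{y+h\tau},\qquad y=x-\xi_i,\qquad J_y=1-2yy^T/|y|^2 .$$
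The derivative of $\tau\mapsto J_yJ_{y+\tau}$ at $0$ is $\tau\mapsto b_i\wedge\tau$, where $b_i=2y/|y|^2$. The second-derivative bound above and $|s-\delta|\le\theta^2$ give, in operator norm,
$$|\Psi'(\tau)|^{s-\delta}\,\sigma\big(O_\Psi(0)^{-1}O_\Psi(\tau)\big)=1+h\,d\sigma(b_i\wedge\tau)+O(h_0^2+\theta^2).$$
Multiply the integral in (14) by the unitary operator $\sigma(O_\Psi(0))^{-1}$ and insert this expansion. By (12),
$$h\,|d\sigma(b_i\wedge e_j)w|\le C\big(\mathcal R(z)^{1/2}+\mathcal R(z(\Phi_ix))^{1/2}\big)+C(h_0^2+\theta^2)|w|.$$
The tuple $(b_1,\dots,b_d)$ ranges over a compact set of bases. Sum over $i,j$ and use (11). With $\Phi_0=\mathrm{id}$, the result is
$$h_0|w|\le C_1\sum_{i=0}^d\mathcal R(z(\Phi_ix))^{1/2}+C_1(h_0^2+\theta^2)|w|,$$
where $C_1$ is independent of $h_0$ and $\theta$.

*Conclusion.* Fix a small $h_0\le1/(4C_1)$ and require $\theta\le h_0$. The last term is then absorbed by the left side. Since $\mathcal E(z)\le C|w|^2$ on $\Omega$, we obtain
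$$(1_\Omega\mathcal E)(z(x))\le Ch_0^{-2}\sum_{i=0}^d\mathcal R(z(\Phi_ix))\qquad(x\in U).$$
Integrate over $U$. The sets $\Phi_i(U)$ are uniformly bounded, and the Jacobians of the $\Phi_i$ on $U$ are bounded below. So (13) and (8) yield
$$c\le Ch_0^{-2}\,P_h\mathcal R(g)\le Ch_0^{-2}\,\theta .$$
The constants $c,C,h_0$ depend only on $\Gamma$, so this fails for small $\theta$. Theorem B is proved. ∎

## 5. Proof of Theorem A

By Selberg's lemma, $\Gamma$ has a torsion-free subgroup $\Gamma'$ of finite index. It is Zariski dense and geometrically finite, with the same exponent, and $L^2(\Gamma\backslash G)$ embeds in $L^2(\Gamma'\backslash G)$. So we may assume that $\Gamma$ is torsion-free. By Theorem B, it remains to prove the following.

**Lemma 4** (Lax–Phillips). *If $X$ is geometrically finite, its essential spectrum is contained in $[d^2/4,\infty)$.*

*Proof.* We use the cusp decomposition [Bo]. There is a $\Gamma$-invariant family of disjoint horoballs such that, for every $L$, the part of the convex core of depth at most $L$ is compact. Here *depth* means distance to the complement of the horoballs. Let $\mathcal C\subset\mathbb H$ be the convex hull of the limit set.

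Let $S=S_\kappa$ with $\kappa=1_{[0,1]}$, and fix $n\ge1$. For large $T$, consider the following subsets of $X$ and positive functions on $X$:
$$Y_1=\{\text{depth}>2n\},\quad W_1=e^{\frac d2\text{depth}};\qquad Y_2=\{\operatorname{dist}(\cdot,\mathcal C)>T\},\quad W_2=e^{-\frac d2\operatorname{dist}(\cdot,\mathcal C)}.$$
For each point of $Y_i$, there are half-space coordinates in which a lift of it is $o$ and
$$W_i(x,t)\le2\,t^{d/2}\,W_i(o)\quad\text{on the ball of radius }2n\text{ about }o. \tag{15}$$
For $i=1$, put the center of the horoball at $\infty$. For $i=2$, put the nearest point of $\mathcal C$ at $(0,R)$, with $R>e^T$. By convexity, $\mathcal C\subset\{|x|^2+t^2\ge R^2\}$. Hence on that ball
$$2\sinh\operatorname{dist}((x,t),\mathcal C)\ge\frac{R^2-|x|^2-t^2}{Rt},$$
which gives (15) when $T$ is large.

Since $S(t^{d/2})=\hat\kappa(d/2)\,t^{d/2}$, (15) gives $S^{2n}W_i\le2\hat\kappa(d/2)^{2n}W_i$ on $Y_i$. By Schur's test,
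$$\|S^n1_{Y_i}\|^2=\|1_{Y_i}S^{2n}1_{Y_i}\|\le2\hat\kappa(d/2)^{2n}.$$
The set $Q=X\setminus(Y_1\cup Y_2)$ lies within distance $T$ of the part of the core of depth at most $2n+T$. So $Q$ is compact, and $S^n1_Q$ is Hilbert–Schmidt. The essential norm of $S^n$ is therefore at most $3\hat\kappa(d/2)^n$.

If $\zeta(d-\zeta)$ were in the essential spectrum for some $\zeta\in(d/2,d]$, then (F2) would give $\hat\kappa(\zeta)^n\le3\hat\kappa(d/2)^n$ for all $n$. This is impossible, since $\hat\kappa(\zeta)>\hat\kappa(d/2)$. ∎

As $\delta(d-\delta)<d^2/4$, Theorem B applies, and Theorem A follows. ∎
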